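\documentclass[11pt,a4paper]{article}
\usepackage[T1]{fontenc}
\usepackage{lmodern}
\usepackage[margin=25mm]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs,microtype,enumitem,float}
\usepackage[colorlinks=true,linkcolor=black,citecolor=black,urlcolor=black]{hyperref}
\setlist{itemsep=3pt,topsep=4pt,leftmargin=*}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Z}{\mathbb Z}

\title{Snakes of density $93/256$ and\\a constant gap below one half in hypercubes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle
\begin{abstract}
We improve both asymptotic bounds for the snake-in-the-box problem. The cube $Q_d$ contains snakes and coils of length $(93/256)2^d-O(2^{d/2})$. This raises the best known coefficient from about $0.3542$ to about $0.3633$ and gives new records in every dimension $d\ge20$. The construction uses a path with 93 vertices in $Q_8$ and a recursive labelling of the remaining coordinates, and it needs no computer search. We also prove that, for large $d$, snakes and coils have length at most $(1/2-10^{-4})2^d$. All earlier upper bounds were asymptotic to $2^{d-1}$.
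\end{abstract}

\section{The problem and earlier work}
Let $Q_d$ be the graph on binary words of length $d$ in which two words are adjacent when they differ in one place. A \emph{snake} is an induced path in $Q_d$ and a \emph{coil} is an induced cycle. Following Taylor \cite{Taylor}, we write $a(d)$ and $b(d)$ for the largest numbers of edges in a snake and in a coil. Deleting a vertex of a coil shows that $a(d)\ge b(d)-2$.

Evdokimov \cite{Evdokimov} showed that a snake can occupy a constant fraction of the cube, and Wojciechowski \cite{Woj} gave another construction. Abbott and Katchalski \cite{AK} reached the fraction $77/256$. The current record is Taylor's coefficient $928503/2621440\approx0.35420$, slightly above $17/48$, for $d\ge21$. It comes from twenty paths in $Q_{20}$, found by computer and placed in layers that are visited in Gray order. We keep the principle of these constructions, namely that paths in neighbouring layers should overlap only where they are to be joined. Our paths are described by hand, and a different arrangement of layers replaces the Gray order.

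In the other direction, Z\'emor \cite{Zemor} proved $b(d)\le2^{d-1}(1-1/(89\sqrt d)+O(1/d))$. Byrnes, Harley and Spinu \cite{BHS} recently replaced $89$ by $30\sqrt3$. These bounds leave open the possibility that snakes fill half of the cube asymptotically.

First we build the paths and join them. Then we rule out density one half.

\section{The new bounds}
Sections~\ref{sec:paths} and~\ref{sec:higher} prove the following lower bound.

\begin{theorem}\label{thm:lower}
For every integer $d\ge10$,
\[
a(d)+2\ \ge\ b(d)\ \ge\ \frac{93}{256}\,2^d-178\bigl(2^{\lfloor(d-9)/2\rfloor}-1\bigr).
\]
In particular, $a(d)$ and $b(d)$ exceed $(5/14)2^d$ for every $d\ge20$.
\end{theorem}

Since $5/14\approx0.35714$, this improves Taylor's theorem throughout its range. It also improves his snake and coil in dimension 20. Table~\ref{tab:bounds} gives some values.

\begin{table}[H]
\centering\small
\begin{tabular}{rrrr}
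\toprule
Dimension & Snake in \cite{Taylor} & Theorem~\ref{thm:lower} & Increase\\
\midrule
20 & 371,711 & 375,408 & $0.99\%$\\
21 & 742,939 & 750,640 & $1.04\%$\\
22 & 1,485,742 & 1,512,496 & $1.80\%$\\
24 & 5,942,556 & 6,072,240 & $2.18\%$\\
30 & 380,314,966 & 389,888,176 & $2.52\%$\\
\bottomrule
\end{tabular}
\caption{Lower bounds for $a(d)$. The earlier values for $d\ge21$ are those of \cite[Theorem~1]{Taylor}.}
\label{tab:bounds}
\end{table}

Our upper bound applies to any induced subgraph whose components are paths. Orland et al.\ \cite{Orland} call such a subgraph a \emph{snakepit}.

\begin{theorem}\label{thm:upper}
For $d\ge4$, every snakepit in $Q_d$ has at most
\[
\frac{4768}{4769}\cdot\frac{d}{d-3}\cdot2^{d-1}
\]
edges. In particular, $a(d)$ and $b(d)$ are at most $(1/2-10^{-4})2^d$ for $d\ge10^6$.
\end{theorem}

\section{Building the finite paths}\label{sec:paths}
Write $d=8+n$ and identify $Q_2$ with the cycle $\Z_4$. A vertex of $Q_d$ is then $(u;i,j;z)$, with $u\in\Z_4^2$, $i,j\in\Z_4$ and $z\in Q_n$. Fixing $z$ gives a \emph{layer}, which is a copy of $Q_8$. Fixing $i$ and $j$ as well gives a \emph{cell}, which is a copy of $Q_4$. The sixteen cells of a layer form a torus, with $i$ increasing to the east and $j$ to the north.

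Two cells are neighbours if they are adjacent in one torus, or have the same position in adjacent layers. Vertices in different cells are adjacent exactly when the cells are neighbours and the values of $u$ agree.

\subsection{Ports, elbows and stars}
Put $\chi(0)=\chi(3)=1$ and $\chi(1)=\chi(2)=-1$, and let $|z|$ be the number of ones in $z$. We use three kinds of vertex in the cell $(i,j;z)$, each specified by its value of $u$. The four \emph{ports} are
\begin{equation}\label{eq:ports}
\begin{aligned}
E&=\bigl((-1)^{j+|z|}\chi(i),\ 2i\bigr),&\qquad
W&=\bigl((-1)^{j+|z|}\chi(i-1),\ 2i-2\bigr),\\
N&=\bigl(2j,\ (-1)^{i+|z|}\chi(j)\bigr),&
S&=\bigl(2j-2,\ (-1)^{i+|z|}\chi(j-1)\bigr).
\end{aligned}
\end{equation}
The two \emph{elbows} have even coordinates with sum $2(i+j+|z|+1)$ modulo four. The four \emph{stars} are $(\pm1,\pm1)$.

By parity, an edge between these vertices within a cell joins a port to an elbow or a star. The \emph{contacts} of a star are the ports adjacent to it. The star $(p,q)$ touches those of $E,W$ with first coordinate $p$, and those of $N,S$ with second coordinate $q$.

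\begin{lemma}\label{lem:rules}
The following rules hold.
\begin{enumerate}[label=(\alph*)]
\item The port $E$ of a cell equals the port $W$ of its eastern neighbour, and $N$ equals the port $S$ of its northern neighbour. Neighbouring cells share no other port and no elbow.
\item If $|z|$ is even, the elbows of every cell join $E$ to $S$ and $W$ to $N$. If $|z|$ is odd, they join $E$ to $N$ and $W$ to $S$.
\item A star touches exactly one of $E,W$ when $i$ is odd, and both or neither when $i$ is even. The same holds for $N,S$ and $j$. The stars $\sigma$ and $-\sigma$ have complementary contacts.
\item After a step east, a star touches $W$ exactly when it touched $E$ before. It touches $E$, $N$, $S$ exactly when it did not touch $W$, $N$, $S$, respectively. The other three directions behave symmetrically. A step to an adjacent layer complements the contacts.
\end{enumerate}
\end{lemma}

\begin{proof}
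Consider a step east. By \eqref{eq:ports}, the new $W$ is the old $E$. Since $\chi(i+1)=-\chi(i-1)$, the new $E$ is the old $W$ with its odd coordinate negated. The odd coordinates of $N$ and $S$ are also negated. The other directions are alike, and a change of layer negates the odd coordinate of all four ports. Every step changes the coordinate sum of the elbows. This proves (a) and (d).

For even $|z|$ the elbows are $(2j-2,2i)$ and $(2j,2i-2)$. For odd $|z|$ they are $(2j,2i)$ and $(2j-2,2i-2)$. This gives (b). Finally, $\chi(i)=\chi(i-1)$ exactly when $i$ is even, which gives (c).
\end{proof}

By (a) and (b), the ports and elbows of a layer induce four cycles of length 24, which we call \emph{staircases}. Suppose the elbows are $ES$ and $WN$. Then staircase $T_m$, for $m\in\Z_4$, uses the elbow $ES$ in cells with $i-j=m$ and the elbow $WN$ in cells with $i-j=m+1$. Staircases in different layers have no edges between them. They already occupy $96/256=3/8$ of the cube, and our task is to connect them cheaply.

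\subsection{A path with 93 vertices}
Call a cell a \emph{site} if $i$ and $j$ are both odd, and \emph{even} if they are both even. By (d), two steps east reverse a star's contacts with $E,W$ at an even value of $i$, and preserve its contacts with $N,S$. The corresponding statement holds for two steps north. Hence a star has exactly two contacts in precisely two even cells, one in each of the rows $j=0$ and $j=2$. We call these its \emph{crossings}. They have the same positions in every layer.

\begin{lemma}\label{lem:path}
Fix a layer, a star $\sigma=(p,q)$, a crossing $K$ of $\sigma$, and two sites $X,Y$ in a common row or column. The layer contains an induced path with $93$ vertices from $\sigma$ in $X$ to $\sigma$ in $Y$. Its interior consists of ports, elbows and the following four stars:
\begin{enumerate}[label=(\roman*)]
\item $-\sigma$ in one of $X,Y$, where the two contacts of $\sigma$ are not joined by an elbow;
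\item a star $\mu$ with three contacts, in a cell between $X$ and $Y$; if $X,Y$ share a row, then $\mu=(p,-q)$;
\item $\sigma$ and $-\sigma$ in $K$.
\end{enumerate}
\end{lemma}

\begin{proof}
The rules of Lemma~\ref{lem:rules} are preserved by the symmetries of the torus that preserve the set of sites, except that the two patterns in (b) may be exchanged. We may therefore suppose that $X,Y$ share a row. In one of the two cells between them, say $M$, the star $\sigma$ has three contacts. Translate so that $M=(0,1)$. Reflect north and south if necessary, so that these contacts are $W,E,N$. Then reflect east and west if necessary, so that the elbows are $ES$ and $WN$. Name the sites so that $X=(3,1)$ and $Y=(1,1)$.

Rule (d) shows that $\sigma$ touches $E,S$ in $X$ and $W,S$ in $Y$, and that its crossings are $(0,2)$ and $(2,0)$. Let $\mu$ be the star touching $W,E,S$ in $M$. In the original coordinates, $\mu=(p,-q)$ if $X,Y$ share a row. Starting from the four staircases, make these changes.
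\begin{center}\small
\begin{tabular}{lll}
\toprule
Cell & Delete & Insert\\
\midrule
$X$ & port $E$, elbow $ES$ & $\sigma$, attached to $S$\\
$M$ & port $E$, elbow $ES$ & $\mu$, joining $W$ to $S$\\
$Y$ & port $W$, both elbows & $\sigma$, attached to $S$; \ $-\sigma$, joining $N$ to $E$\\
$K$ & both elbows & $\sigma$ and $-\sigma$, joining $W$ to $E$ and $N$ to $S$\\
\bottomrule
\end{tabular}
\end{center}
The last column lists all surviving contacts of the inserted stars. No two of these stars are adjacent: among the four cells, any neighbouring pair includes $M$, and $\mu\ne\pm\sigma$. The number of vertices is $96-9+6=93$.

The first three changes open $T_2$, $T_3$ and $T_0$. Writing $S_X$ for the port $S$ of $X$, and so on, they produce the path
\[
\sigma,\ S_X\overset{T_2}{\cdots}W_M,\ \mu,\ S_M\overset{T_3}{\cdots}N_Y,\ -\sigma,\ E_Y\overset{T_0}{\cdots}S_Y,\ \sigma.
\]
The cycle $T_1$ is untouched. Both possible cells $K$ have $i-j=2$, so one elbow of $K$ lies on $T_2$ and the other on $T_1$. The fourth change splices $T_1$ into the path.
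\end{proof}

\section{Extending the construction to higher dimensions}\label{sec:higher}
We now put one of these paths in every layer. Their endpoints will connect the layers into long cycles, and a small number of repairs will merge the cycles.

\subsection{Joining the layers into rings}
Give each $z\in Q_n$ a label $(\varphi,\alpha,\beta)$ of three bits, with arithmetic modulo two. Call the labelling \emph{proper} if every vertex has exactly one neighbour with the same $(\varphi,\alpha)$, exactly one neighbour with the same $(\varphi,\beta)$, and these two neighbours differ. The resulting two perfect matchings partition $Q_n$ into cycles, which we call \emph{rings}.

To the layer $z$ assign the star and sites
\[
\sigma=\bigl((-1)^\varphi,1\bigr),\qquad
(1+2\alpha,\ 1+2\alpha),\qquad
(1+2\beta+2\varphi,\ 3+2\beta+2\varphi).
\]
The sites share a column if $\varphi+\alpha+\beta=0$, in which case we call $z$ \emph{upright}. Otherwise they share a row. Let $K$ be the crossing of $\sigma$ in row $0$ if $|z|$ is even, and in row $2$ if $|z|$ is odd. Write $P(z)$ for the path supplied by Lemma~\ref{lem:path}.

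\begin{lemma}\label{lem:assembly}
For a proper labelling, the union of the paths $P(z)$ induces a disjoint union of cycles, one for each ring.
\end{lemma}

\begin{proof}
Let $z,z'$ be adjacent. By Lemma~\ref{lem:rules}(a), an edge between their paths can only come from a star used in the same cell by both. There are three kinds of cell to consider.

In a cell between two sites, a star is used only if it has three contacts. It then has one contact in the other layer, so it is not used there.

In an even cell, only $\pm\sigma$ are used. These pairs are disjoint for the two values of $\varphi$. If the values agree, then $z$ and $z'$ use different crossings.

At a site, again only $\pm\sigma$ are used. An edge therefore requires the same $\varphi$ and a common site, which happens exactly when $zz'$ is an edge of a ring. There is then just one common site, and both paths end there at $\sigma$. The contacts of $\sigma$ in the two layers are complementary, while the elbow patterns differ. So these contacts are joined by an elbow in one of the layers, and that layer does not use $-\sigma$ at this site.

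Thus each ring edge gives one edge between endpoints, and there are no other edges between layers.
\end{proof}

\subsection{Why the rings can be long}
On $Q_2$, the labelling $(0,z_1,z_2)$ is proper and has one ring. Given a proper labelling of $Q_n$, label the vertex $(z,s,t)$ of $Q_{n+2}$ by
\begin{equation}\label{eq:double}
\varphi'=\begin{cases}s+\alpha(z),&s=t,\\ s+\beta(z),&s\ne t,\end{cases}
\qquad \alpha'=|z|,\qquad \beta'=\varphi(z)+s+t.
\end{equation}
Letting two new bits select between two functions in this way is familiar from constructions of Boolean functions of low degree; see \cite{CHS}.

\begin{lemma}\label{lem:double}
The labelling \eqref{eq:double} is proper. Above each old ring lie two new rings of twice its length, one for each value of $\varphi'$.
\end{lemma}

\begin{proof}
A step in $z$ changes $\alpha'$. The two neighbours obtained by changing $s$ or $t$ keep $\alpha'$, and have opposite values of $\varphi'$. Hence exactly one neighbour has the same $(\varphi',\alpha')$.

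A step in $s$ or $t$ changes $\beta'$. A step in $z$ keeps $(\varphi',\beta')$ exactly when it keeps $(\varphi,\alpha)$, if $s=t$, or $(\varphi,\beta)$, if $s\ne t$. Again there is exactly one such neighbour, and it differs from the first.

Fix a value of $\varphi'$. Above each $z$ it occurs at one vertex with $s=t$ and one with $s\ne t$, and these are matched to each other. The first continues along one old ring edge at $z$, and the second along the other. The new ring therefore follows the old one once round.
\end{proof}

This gives $2^k$ rings in $Q_{2k+2}$. For $Q_{2k+3}$, label $(z,\varepsilon)$ by $(\varphi,\alpha+\varepsilon,\beta+\varepsilon)$. This labelling is proper and has two copies of each ring. For every $n\ge2$ we thus have a proper labelling with
\[
R=2^{\lfloor(n-1)/2\rfloor}
\]
rings.

\begin{lemma}\label{lem:tree}
For this labelling there is a matching $F$ in $Q_n$, with all its ends upright, which becomes a spanning tree when every ring is contracted. Its edges can be coloured $0$ and $2$ so that distinct edges of the same colour have no adjacent ends.
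\end{lemma}

The proof is in Appendix~\ref{app:tree}.

\subsection{Merging the cycles and counting the length}
Take an edge $zz'$ of $F$ with colour $c$, and let $\sigma,\sigma'$ be the stars assigned to its ends. Delete the interiors of $P(z)$ and $P(z')$. Since both layers are upright, each retains one endpoint in row $1$ and one in row $3$.

For each $j\in\{1,3\}$, join the two endpoints in row $j$ through the cell $(c,j)$, which neighbours both sites of that row. If $\sigma=\sigma'$, insert
\[
(\sigma;c,j;z),\quad(\sigma;c,j;z').
\]
If $\sigma\ne\sigma'$, insert
\[
(\sigma;c,j;z),\quad(v;c,j;z),\quad(\sigma';c,j;z),\quad(\sigma';c,j;z').
\]
Here $v$ is whichever of the ports $N,S$ in the cell $(c,j;z)$ has second coordinate $1$. It exists because $j$ is odd, and it touches both stars.

These insertions create no unwanted edges. Within the two layers, only the listed vertices and the four endpoints remain, and rows $1$ and $3$ are not adjacent. The endpoints in $z$ are not adjacent to those in $z'$, because $zz'$ is not a ring edge. Ports never create edges between layers. The inserted stars have second coordinate $1$, whereas by Lemma~\ref{lem:path}(ii) the original paths use only stars with second coordinate $-1$ in the cells $(c,j)$. Finally, repairs belonging to different edges of $F$ in adjacent layers use different values of $c$.

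Perform this repair for every edge of $F$. Since $F$ is a matching and forms a tree on the rings, each repair opens two different cycles and joins them into one. The result is a coil.

Each of the $R-1$ repairs replaces $186$ vertices by at least $8$. Hence
\[
b(d)\ \ge\ 93\cdot2^{d-8}-178(R-1),
\]
which is the bound in Theorem~\ref{thm:lower}. For $d\ge20$ we have $R\le2^{d-15}$, and $93/256-178/2^{15}>5/14$. This proves the last assertion of the theorem.

\section{Why snakes cannot fill half the cube}\label{sec:upper}
A snakepit with nearly $2^{d-1}$ edges gives a two-colouring of almost all of $Q_{d-1}$ in which each vertex has at most two neighbours of the other colour. If every vertex were coloured, completing squares would show that long paths are impossible. The difficulty is that a few uncoloured vertices could obstruct very many squares. We show that they cannot.

\subsection{Passing to a partial colouring}
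Take a snakepit with $L$ edges. Choose a coordinate used by at most $L/d$ of them, and delete both ends of every such edge. At most $3L/d$ edges are lost; a least-used coordinate serves a similar purpose in \cite{Orland}. Projection along this coordinate is now injective on the remaining vertices.

Let $Z\subseteq Q_{d-1}$ be the complement of the image. For $x\notin Z$, let $h(x)$ be the parity of the vertex projecting to $x$. Let $\Gamma$ be the graph on $Q_{d-1}\setminus Z$ formed by the cube edges whose ends have different values of $h$. This is the usual translation between induced subgraphs and sensitivity \cite{GL}.

The graph $\Gamma$ is isomorphic to what remains of the snakepit. Its components are paths, and they are induced in $Q_{d-1}$ because $h$ alternates along them. If $\Gamma$ has $e$ edges and $c$ components, then
\begin{equation}\label{eq:project}
e\ge(1-3/d)L,\qquad |Z|+c=2^{d-1}-e.
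\end{equation}

\subsection{Separating the colours}
The next lemma adapts the argument with minimum-weight separating sets that is used to prove Pl\"unnecke's inequality; see Petridis \cite{Petridis}. The change is that some edges between the two colours are permitted.

\begin{lemma}\label{lem:separate}
Let $Z$ be a set of vertices in a hypercube, and colour the other vertices $0$ and $1$. Suppose each coloured vertex has at most $s$ neighbours of the opposite colour. Then there is a set $Y$ of at most $(2s+1)|Z|$ coloured vertices such that no vertex of $Z$ has neighbours of both colours outside $Y$.
\end{lemma}

\begin{proof}
Put $C=2s+1$. A \emph{conflict} is a path $x,u,y$ with $u\in Z$, with $x$ coloured $0$ and with $y$ coloured $1$. Choose a set $Y$ of coloured vertices and a set $U\subseteq Z$ which together meet every conflict, with $|Y|+C|U|$ as small as possible. The choice $Y=\varnothing$, $U=Z$ shows that the minimum is at most $C|Z|$. It suffices to prove that $U$ is empty.

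Let $A$ and $B$ be the two colour classes with $Y$ removed. Any $U'\subseteq U$ could be exchanged for its neighbours in $A$, so it has at least $C|U'|$ such neighbours. By Hall's theorem there are disjoint sets $A_u\subseteq A$, for $u\in U$, each consisting of $C$ neighbours of $u$. The same holds for $B$. Write $n_A(u)$ and $n_B(u)$ for the numbers of neighbours of $u$ in $A$ and $B$. Both are at least $C$.

Fix $u\in U$. Consider the $Cn_B(u)$ pairs $(x,y)$ in which $x\in A_u$ and $y\in B$ is adjacent to $u$. Let $w=x+y+u$ be the other common neighbour of $x$ and $y$. For each $y$, at most $s$ choices of $x$ give $w$ colour $0$. For each $x$, at most $s$ choices of $y$ give $w$ colour $1$. Therefore $w\in Z$ for at least
\[
Cn_B(u)-sn_B(u)-sC\ \ge\ n_B(u)
\]
pairs. For these pairs $x,w,y$ is a conflict, so $w\in U$.

The edge $xw$ determines $u$, since the sets $A_u$ are disjoint, and then determines $y$. It also differs from the $C|U|$ edges joining each $u$ to $A_u$. Counting edges between $A$ and $U$ gives
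\[
\sum_{u\in U}n_A(u)\ \ge\ \sum_{u\in U}n_B(u)+C|U|.
\]
By symmetry this also holds with $A$ and $B$ exchanged. Adding the two inequalities gives $U=\varnothing$.
\end{proof}

Apply the lemma to $h$ with $s=2$, obtaining a set $Y$ with $|Y|\le5|Z|$. Call a vertex \emph{regular} if it has degree two in $\Gamma$ and neither it nor its two neighbours in $\Gamma$ lie in $Y$. Let $Z_1$ be the set of all other vertices of $Q_{d-1}$. Then
\begin{equation}\label{eq:irregular}
|Z_1|\le|Z|+3|Y|+2c\le16|Z|+2c.
\end{equation}

Write $e_j$ for the $j$th unit vector, and $D(x)$ for the set of directions of the edges of $\Gamma$ at $x$. The following rule is a version, for partial colourings, of the square argument used by Simon \cite{Simon}.

\begin{lemma}\label{lem:square}
Let $x$ be regular and $j\in D(x)$. Suppose $x'=x+e_k$ lies outside $Y\cup Z$ and $h(x')=h(x)$. Then $j\in D(x')$ or $k\in D(x+e_j)$.
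\end{lemma}

\begin{proof}
The vertices $x'$ and $x+e_j$ have different colours and lie outside $Y$. Their common neighbour $x'+e_j$ is therefore not in $Z$. Its colour differs from that of one of them.
\end{proof}

\subsection{Most corners are regular}
If $v$ has neighbours $u,w$ in $\Gamma$, its \emph{corner} is $u+v+w$, the fourth vertex of the square through them. Call $v$ \emph{bad} if $u$ and $w$ are regular but its corner is not. One vertex can be the corner of many others, so the number of bad vertices needs a separate estimate.

\begin{lemma}\label{lem:bad}
At most $36|Z_1|$ vertices are bad.
\end{lemma}

\begin{proof}
We first show that a regular vertex $x$ has at most four regular neighbours $x'=x+e_k$ with $D(x')\ne D(x)$. At most two have $h(x')\ne h(x)$. For any other, choose $j\in D(x)\setminus D(x')$, which is possible because both sets have size two. Lemma~\ref{lem:square} gives $k\in D(x+e_j)\setminus\{j\}$. This leaves at most one value of $k$ for each of the two values of $j$.

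For a set $J$ of directions, give each regular vertex $x$ the new colour $|D(x)\cap J|\bmod2$. This colouring satisfies the hypothesis of Lemma~\ref{lem:separate}, with uncoloured set $Z_1$ and $s=4$.

Let $v$ be bad, with neighbours $u,w$ in $\Gamma$. The direction of $uv$ is not in $D(w)$, since the paths of $\Gamma$ are induced. So $D(u)\ne D(w)$, and a uniformly random $J$ gives $u,w$ different colours with probability $1/2$. Fix $J$ for which this happens for at least half of the bad vertices.

For each of these, $u$ and $w$ have a common neighbour in $Z_1$, namely the corner of $v$. Lemma~\ref{lem:separate} provides a set of at most $9|Z_1|$ vertices containing $u$ or $w$ in every case. Each member of that set has at most two neighbours in $\Gamma$. Thus there are at most $2\cdot2\cdot9|Z_1|$ bad vertices.
\end{proof}

\subsection{Counting the obstructions}
Z\'emor \cite{Zemor} also finds an obstruction near every short segment of a coil. The form we need is the following.

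\begin{lemma}\label{lem:segment}
For every path $x_0,\ldots,x_{12}$ in $\Gamma$, one of $x_2,\ldots,x_{11}$ is not regular or one of $x_3,\ldots,x_{10}$ is bad.
\end{lemma}

The proof is in Appendix~\ref{app:segment}.

Orient each component of $\Gamma$. There are at least $e-11c$ subpaths with twelve edges. In Lemma~\ref{lem:segment}, a vertex that is not regular accounts for at most ten of them, and a bad vertex for at most eight. By Lemma~\ref{lem:bad} and \eqref{eq:irregular},
\[
e-11c\ \le\ (10+8\cdot36)|Z_1|\ \le\ 4768|Z|+596c.
\]
Hence $e\le4768(|Z|+c)=4768(2^{d-1}-e)$, that is, $e\le(4768/4769)2^{d-1}$. Together with \eqref{eq:project}, this gives the bound in Theorem~\ref{thm:upper}. For $d\ge10^6$ that bound is below $0.499897\cdot2^d$. The assertions about $a(d)$ and $b(d)\le a(d)+2$ follow.

\section{Verification and the remaining gap}
The proofs use no computer search or external data, and the construction has not been checked by a program. Its only finite input is the table in Lemma~\ref{lem:path}, which can be checked by hand from \eqref{eq:ports}.

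The two theorems give
\[
0.3632<\frac{93}{256}\ \le\ \liminf_{d\to\infty}\frac{a(d)}{2^d}\ \le\ \limsup_{d\to\infty}\frac{a(d)}{2^d}\ \le\ \frac{2384}{4769}<0.4999,
\]
and the same holds for coils. We have not determined the true constant, or shown that the limit exists. The known values $a(6)=26$, $a(7)=50$ and $a(8)=98$ all equal $3\cdot2^{d-3}+2$, which makes $3/8$ a natural target. Our construction misses it by three vertices in each layer.

Orland et al.\ \cite{Orland} show that the maximum number of edges in a snakepit, divided by $2^d$, tends to a limit between $13/32$ and $1/2$. Theorem~\ref{thm:upper} shows that this limit is strictly below $1/2$. We have not optimised the constant in that theorem, but their example shows that no bound valid for all snakepits can go below $13/32$.

\section*{Appendices}
\appendix
\section{Connecting the rings}\label{app:tree}
\begin{proof}[Proof of Lemma~\ref{lem:tree}]
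First let $n=2k+2$. Give each vertex an \emph{address} in $Q_{k+2}$. In $Q_2$ a vertex is its own address, and the address of $(z,s,t)$ is the address of $z$ followed by $s+t$. Adjacent vertices have adjacent addresses. By the proof of Lemma~\ref{lem:double} and induction, each ring contains exactly one vertex with each address. We also use the following consequence of \eqref{eq:double}.
\begin{itemize}
\item[$(*)$] The vertices $(z,s,t)$ and $(z,s+1,t+1)$ have the same address, and their labels differ only in $\varphi'$. Exactly one of them is upright.
\end{itemize}

We construct a matching $F_k$ with upright ends that forms a spanning tree on the rings, and in which distinct edges have no adjacent ends. It will consist of $k$ groups of edges. Within a group, all edges have the same pair of addresses and the same difference between the labels of their ends. Start with $F_0=\varnothing$.

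Call an address \emph{free} if it has distance at least two from the address of every end of $F_k$. Each group excludes $2(k+2)$ addresses. Since $2k(k+2)<2^{k+2}$ for $k\ne2$, a free address exists in these cases. For $k=2$, the construction below gives the address pairs $00{*}0$ and $110{*}$, up to translation. The address $1011$ is then free.

To form $F_{k+1}$, first lift each edge $zz'$ of $F_k$. Its label difference $(\Delta\varphi,\Delta\alpha,\Delta\beta)$ is nonzero because the labelling is proper, and has even weight because both ends are upright. If $\Delta\varphi+\Delta\alpha=1$, take $s=t$. Otherwise $\Delta\varphi+\Delta\beta=1$, and we take $s\ne t$. The labels of $(z,s,t)$ and $(z',s,t)$ then differ by
\[
(\Delta\alpha,1,\Delta\varphi)\quad\text{or}\quad(\Delta\beta,1,\Delta\varphi),
\]
respectively, and this difference has even weight. By $(*)$, one of the two permitted pairs $(s,t)$ makes both vertices upright. Use the edge between them. Edges in one group still have equal addresses and equal label differences.

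Next choose a free address, and let $w$ run through the vertices with that address, one on each old ring. By $(*)$, there is one upright vertex above $w$ with $s=t$ and one with $s\ne t$. They are adjacent, agree in $\alpha'$ and differ in $\beta'$. Hence they differ in $\varphi'$, and lie on the two different rings above the ring of $w$. Add the edge between them. These edges form the new group.

The new group connects the two rings above each old ring, and the lifted edges connect these pairs in a tree. The vertices $w$ are pairwise nonadjacent because they share an address. None is equal or adjacent to an end of $F_k$, because that address is free. So $F_{k+1}$ has all the required properties. For even $n$, take $F=F_k$ and colour every edge $0$.

For $n=2k+3$, use a copy of $F_k$ in each half, coloured $0$ when $\varepsilon=0$ and $2$ when $\varepsilon=1$. Both copies have upright ends. Choose an upright vertex $w$ of $Q_{2k+2}$ with a free address. One exists by $(*)$, or trivially if $k=0$. Add the edge from $(w,0)$ to $(w,1)$, coloured $0$. It joins the two trees, and its ends are neither equal nor adjacent to any other end.
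\end{proof}

\section{Segments with twelve edges}\label{app:segment}
\begin{proof}[Proof of Lemma~\ref{lem:segment}]
Suppose the lemma fails. Then $x_2,\ldots,x_{11}$ are regular, and so are the corners $y_3,\ldots,y_{10}$ of $x_3,\ldots,x_{10}$. Since $\Gamma$ has no cycle, $h(y_t)=h(x_{t-1})=h(x_{t+1})$.

Let $d_t$ be the direction of the edge $x_{t-1}x_t$. The path is induced, so any three consecutive directions are distinct. Call $t$ a \emph{repeat} if $d_t=d_{t+3}$. Two consecutive indices $t,t+1$ cannot both be repeats, since $x_{t-1}$ and $x_{t+4}$ would then be adjacent.

\medskip\noindent\textbf{A vertex beside the path.}
Let $3\le t\le9$, and suppose $t-1$ is not a repeat. Apply Lemma~\ref{lem:square} to $x_t$ and $y_{t+1}=x_t+e_{d_{t+2}}$, with $j=d_t$. Since $d_{t+2}\notin D(x_{t-1})$, we obtain $d_t\in D(y_{t+1})$. Put
\[
w=y_{t+1}+e_{d_t}=x_{t-1}+e_{d_{t+2}}.
\]
Then $d_t\in D(w)$ and $h(w)=h(x_{t-1})$. Also $w\notin Y$, because $y_{t+1}$ is regular. Applying Lemma~\ref{lem:square} to $x_{t-1}$ and $w$, with $j=d_{t-1}$, gives
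\begin{equation}\label{eq:alternative}
d_{t-1}\in D(w)\quad\text{or}\quad d_{t+2}=d_{t-2}.
\end{equation}

\noindent\textbf{Two consecutive non-repeats.}
Suppose in addition that $t$ is not a repeat. Apply Lemma~\ref{lem:square} to $x_{t+1}$ and $y_t=x_{t+1}+e_{d_t}$, with $j=d_{t+2}$. This gives $d_{t+2}\in D(y_t)$. The vertex $y_t+e_{d_{t+2}}=w+e_{d_{t+1}}$ therefore has the opposite colour to $w$. Thus $D(w)=\{d_t,d_{t+1}\}$, which excludes the first alternative in \eqref{eq:alternative}. We have proved
\begin{equation}\label{eq:period}
\text{if $3\le t\le9$ and neither $t-1$ nor $t$ is a repeat, then } d_{t-2}=d_{t+2}.
\end{equation}

If none of $2,3,4,5$ is a repeat, then \eqref{eq:period} gives $d_1=d_5$, $d_2=d_6$ and $d_3=d_7$. This makes $x_0$ adjacent to $x_7$, which is impossible. So some $r\in\{2,3,4,5\}$ is a repeat.

The index $r+1$ is then not a repeat. If $r+2$ were not one either, \eqref{eq:period} would give $d_{r+4}=d_r=d_{r+3}$, again impossible. Hence $r+2$ is a repeat, and by the same argument so is $r+4$.

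\medskip\noindent\textbf{Three alternating repeats.}
Take $t=r+2$. Now $t-2,t,t+2$ are repeats and $t-1,t+1$ are not. Define $w$ as above. Since $d_{t-2}=d_{t+1}\ne d_{t+2}$, \eqref{eq:alternative} gives $d_{t-1}\in D(w)$.

Because $t$ is a repeat, $w=x_{t+3}+e_{d_{t+1}}$, and these two vertices have the same colour. Moreover $d_{t+1}\notin D(x_{t+4})=\{d_{t+4},d_{t+5}\}$, since $t+1$ is not a repeat and $d_{t+5}=d_{t+2}$. Lemma~\ref{lem:square}, applied to $x_{t+3}$ and $w$ with $j=d_{t+4}$, gives $d_{t+4}\in D(w)$.

The set $D(w)$ has at most two elements and contains $d_t=d_{t+3}$. Neither $d_{t-1}$ nor $d_{t+4}$ equals this direction, so $d_{t-1}=d_{t+4}$. Among $d_{t-1},\ldots,d_{t+5}$ we now have three equal pairs, with only $d_{t+1}$ left over. Therefore $x_{t-2}$ is adjacent to $x_{t+5}$, a contradiction.
\end{proof}

\end{document}
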